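\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Moment Bounds for I.I.D.\ Sums Can Require\\ Arbitrarily Many Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best bounds on the distribution function of a sum of $n$ i.i.d.\ random variables with given range and $k$ given moments. Hoeffding and Shrikhande showed in 1955 that for $n=2$ it suffices to consider laws with at most $2k+2$ atoms. We prove that no such reduction holds in general. There is a fixed $k$ such that, for each $n\geq5$, the number of atoms needed is unbounded as the values of the first $k$ power moments vary. If the powers are replaced by three suitable continuous functions, then for each $n\geq3$ the extremal law can be unique and have infinitely many atoms. The proofs construct self-similar laws and certify their global optimality in a non-convex Lagrangian relaxation.
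\end{abstract}

\section{Introduction}
Inequalities of Chebyshev type are computable because their extremal laws are simple. For one random variable under $k$ moment constraints, $k+1$ atoms suffice. Hoeffding \cite{H} extended this to independent variables, each with its own law.

This paper concerns variables that must share one law. The tail probability of their sum is a polynomial functional of that law, and extreme point arguments no longer apply. Hoeffding and Shrikhande \cite{HS} posed the problem for $n$ summands with $k$ prescribed moments and a given range, and proved that $2k+2$ atoms suffice when $n=2$. To our knowledge, it has remained unknown whether some bound depending only on $n$ and $k$ holds for more summands.

Our main contribution is a negative answer for every $n\geq5$, under ordinary power moments. The sharp bound therefore cannot be found by searching over a number of atoms fixed in advance, and such a search can return an invalid inequality.

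\section{Formulation and Highlights}
Let $g_1,\ldots,g_k$ be continuous on $[0,1]$, and let $S_n=X_1+\cdots+X_n$. Given $t$ and $\mathbf m=(m_1,\ldots,m_k)$, consider
\begin{equation}\label{main}
\begin{array}{ll}
\max&P_\mu(S_n\geq t)\\
\text{subject to}&\int g_i\,d\mu=m_i\quad\text{for }i=1,\ldots,k\\
&X_1,\ldots,X_n\text{ i.i.d.\ with law $\mu$ on }[0,1].
\end{array}
\end{equation}
The case of \emph{power moments} is $g_i(x)=x^i$. Denote the optimal value by $\Phi(t,\mathbf m)$. Denote by $\Phi_N(t,\mathbf m)$ the optimal value among laws supported on at most $N$ points. The feasible sets are weakly compact and the objective is upper semicontinuous, so both values are attained whenever the sets are nonempty. An empty maximum is $-\infty$.

The question is whether some $N=N(n,k)$ gives $\Phi_N=\Phi$ for all $t$ and $\mathbf m$. In our examples, each atom of a good law makes it profitable to add a lighter atom closer to a limit point. With general $g_i$, the constraints can prescribe the positions of these atoms. With power moments they cannot, and the event $\{S_n\geq t\}$ must generate the positions by itself. This is the main difficulty.

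We write $|\cdot|$ for the $\ell_1$ norm, and
$$R_\phi(x;x^*)=\phi(x)-\phi(x^*)-\nabla\phi(x^*)\cdot(x-x^*)$$
for the remainder of a polynomial $\phi$ at $x^*$.

\section{Main Results}

\subsection{General Constraint Functions}\label{sec:general}
We begin with the simpler setting, whose proof is reused later.

\begin{thm}\label{thm:general}
There are continuous $g_1,g_2,g_3$ and a vector $\mathbf m$ such that, for every $n\geq3$ and $t=3/2$, program \eqref{main} has a unique optimal law, and this law has infinitely many atoms. In particular, $\Phi_N(t,\mathbf m)<\Phi(t,\mathbf m)$ for all $N$.
\end{thm}

The argument treats one scale at a time, using the following elementary lemma.

\begin{lemma}\label{lem:step}
Let $\phi(\xi,\zeta)$ be a polynomial on $\mathbb R^d\times\mathbb R^2$, and let $\zeta^0\in[0,1]^2$. Suppose that $\phi(\mathbf 1,\cdot)$ has a positive definite Hessian at $\zeta^0$, and lies strictly above its tangent plane at $\zeta^0$ on the rest of $[0,1]^2$. Then there are $c_0,C_0>0$ such that, for all $\zeta^*\in[0,1]^2$ close enough to $\zeta^0$,
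$$R_\phi\big((\xi,\zeta);(\mathbf 1,\zeta^*)\big)\geq c_0|\zeta-\zeta^*|^2-C_0|\xi-\mathbf 1|^2$$
whenever $\xi\in[0,2]^d$ and $0\leq\zeta_1,\zeta_2\leq\max_i\xi_i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K$ consist of the points $x_j^+=\frac12+\frac32 10^{-j-2}$ and $x_j^-=\frac12-10^{-j-2}$ for $j\geq0$, together with $\frac12$. We say that $x_j^\pm$ has level $j$ and that $\frac12$ has level $\infty$. Take $g_1(x)=\dist(x,K\cup\{0\})$ with $m_1=0$, and $g_2(x)=\min(1,4x)$ with $m_2=\frac12$. Every feasible law is then $\frac12\delta_0+\frac12\nu$ with $\nu$ a law on $K$.

Two points of $K$ sum to less than $3/2$, and four sum to more. Hence \eqref{main} amounts to minimizing $P_\nu(S_3<3/2)$.

\medskip\noindent\textbf{The objective in terms of masses.} Let $T_j$ be the $\nu$-mass of the levels $\geq j$, and let $q_j=\nu\{x_j^-\}$. A triple with smallest level $j<\infty$ sums to less than $3/2$ exactly when it does not contain $x_j^+$, or consists of $x_j^+,x_j^-,x_j^-$. Therefore
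$$P_\nu(S_3<3/2)=\sum_{j\geq0}\phi(T_j,q_j,T_{j+1}),\qquad\phi(T,q,T')=3Tq^2-2q^3+3qT'^2 .$$
For a small $\theta>0$, define $\nu^*$ by $T_j=\theta^j$ and $q_j=\theta^j/8$. Since $\nabla\phi(\theta^j,\theta^j/8,\theta^{j+1})=O(\theta^{2j})$, we have
$$\sum_j\nabla\phi(\theta^j,\theta^j/8,\theta^{j+1})\cdot(T_j,q_j,T_{j+1})=\int g_3\,d\nu$$
for a continuous function $g_3$ on $K$. Extend $g_3$ continuously to $[0,1]$ with $g_3(0)=0$, and set $m_3=\frac12\int g_3\,d\nu^*$. For feasible $\nu$ the linear terms cancel, and
$$P_\nu(S_3<3/2)-P_{\nu^*}(S_3<3/2)=\sum_jR_j,$$
where $R_j$ is the remainder of the $j$-th term at $\nu^*$.

\medskip\noindent\textbf{Positivity of the remainder.} The remainder of $\phi(1,q,T')$ at $(q,T')=(\frac18,0)$ is
$$(q-\tfrac18)^2(\tfrac52-2q)+3qT'^2,$$
so Lemma \ref{lem:step} applies. Put $\Delta_j=|T_j-\theta^j|$ and $\delta_j=|q_j-\theta^j/8|+\Delta_{j+1}$. Let $\ell\leq\infty$ be the first $j$ with $\Delta_j>\theta^j/2$. By homogeneity, $R_j\geq\theta^j(c_0\delta_j^2-C_0\Delta_j^2)$ for $j<\ell$. As $\Delta_0=0$,
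$$\sum_{j<\ell}R_j\geq(c_0-C_0\theta)\sum_{j<\ell}\theta^j\delta_j^2 .$$
If $\ell<\infty$, then $T_\ell+\theta^\ell\leq5\Delta_\ell$. The terms $\phi(T_j,q_j,T_{j+1})$ are probabilities and so are nonnegative. Hence, with $C$ independent of $\theta$,
$$\sum_{j\geq\ell}R_j\geq-C\theta^{2\ell}\Delta_\ell\geq-2C\theta\cdot\theta^{\ell-1}\delta_{\ell-1}^2 .$$
For small $\theta$, the sum $\sum_jR_j$ is thus positive unless every $\delta_j$ vanishes, that is, unless $\nu=\nu^*$.
\end{proof}

\subsection{Power Moments}
Our main result is the following.

\begin{thm}\label{thm:power}
There is an integer $k_0$ such that every $n\geq5$ admits a threshold $t$ with the following property. For all $k\geq k_0$ and all $N$, there is a vector $\mathbf m$ of the first $k$ power moments of a law on $[0,1]$ such that
$$\Phi_N(t,\mathbf m)<\Phi(t,\mathbf m).$$
\end{thm}

The proof occupies Sections \ref{sec:dev} and \ref{sec:proofs}.

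\subsection{Discussion}
\noindent 1. Theorem \ref{thm:power} applies to both bounds on the distribution function. For the upper bound, replace $X$ by $1-X$. For the lower bound, we need the supremum of $P(S_n>t')$. If $t'<t$, it is at least $\Phi(t,\mathbf m)$. Its restriction to $N$ atoms is at most $\Phi_N(t',\mathbf m)$, which tends to $\Phi_N(t,\mathbf m)$ as $t'\uparrow t$ by compactness. So in both cases laws with $N$ atoms neither attain nor approach the best bound.

\medskip\noindent 2. The vectors $\mathbf m$ that we use are moments of laws with infinite support. They lie in the interior of the moment space, and the constraints are nondegenerate.

\medskip\noindent 3. We do not compute $k_0$, and the proof makes it large. Theorem \ref{thm:power} does not cover $n=3,4$. Also, its vector $\mathbf m$ depends on $N$, and we do not claim that a single power moment vector forces infinitely many atoms.

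\section{Connections to Earlier Work}
The closest earlier result is the case $n=2$ in \cite{HS}. The later results for general $n$ that we know concern a prescribed mean. Meester \cite{M} derived Lagrange conditions for variables in $[0,1]$ and conjectured that three atoms always suffice. \L uczak, Mieczkowska and \v Sileikis \cite{LMS} conjectured two explicit two-point extremal laws for nonnegative variables. Chi, Sun and Wang \cite{CSW} recently proved that conjecture and deduced the Erd\H os matching conjecture for large matchings. Our theorems do not affect the case of a prescribed mean. They show that this simplicity does not extend to the general problem of \cite{HS}.

Laws with many separated scales also occur in the work of Bellec and Fritz \cite{BF} on strict linear inequalities between i.i.d.\ variables. There the coefficients have both signs and there are no moment constraints. An optimizer that repeats itself on geometrically shrinking scales is familiar from Fuller's problem in optimal control \cite{F}.

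We certify optimality by solving a Lagrangian relaxation globally. This is a standard device, which Lam \cite{L} applied to non-convex programs over i.i.d.\ inputs under a relative entropy constraint. In that setting the constraint supplies the curvature. Here the constraints are linear, and the curvature has to come from the tail probability.

\section{Mathematical Development for Power Moments}\label{sec:dev}
The proof of Theorem \ref{thm:power} has two parts:
\begin{enumerate}
\item Construct an auxiliary program over two laws, with monomial costs, that has no finitely supported solution.
\item Recover this program by magnifying instances of \eqref{main} near finitely many points.
\end{enumerate}

Let $\rho\in(0,\frac14)$ solve $(2+\rho)(2\rho+\rho^6)=1$. Put $v_j=\rho^j$ and $u_j=(2+\rho)\rho^j$, so that
\begin{equation}\label{identities}
u_j=2v_j+v_{j+1},\qquad v_j=2u_{j+1}+u_{j+6}.
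\end{equation}
These identities let the larger atoms determine the positions of the smaller ones. Let $r$ be a large even integer, and set
$$\theta=\rho^{r/3},\qquad\gamma=\theta^{13}.$$
Then $v_j^r=\theta^{3j}$ and $u_j^r=u_0^r\theta^{3j}$. In Sections \ref{sec:outline} and \ref{sec:proofs}, $C$ and the implied constants do not depend on $r$, the laws, or the index $j$, and $o(1)$ is uniform as $r\to\infty$. Note that $r\theta=o(1)$.

For random variables $U\geq0$ and $0\leq V\leq1$, with mutually independent copies $U_i,V_i$, define
\begin{align}
\cL(U,V)={}&P(U_1<V_1+V_2+V_3)+P(U_1+U_2<V_1+V_2)+\gamma P(U_1+U_2+U_3<V_1)\notag\\
&+\sum_{j=0}^5w_jP(U<u_j)+\kappa EU^r-\lambda EV^r.\label{aux}
\end{align}
The candidate minimizer is given by
$$P(U^*=u_j)=P(V^*=v_j)=(1-\theta)\theta^j,\qquad j\geq0.$$

\begin{proposition}\label{prop:aux}
For all large $r$, there are positive $w_0,\ldots,w_5,\kappa,\lambda$ such that $\cL(U,V)\leq\cL(U^*,V^*)$ implies that $V$ has infinite support.
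\end{proposition}

\subsection{Outline of the Proof of Proposition \ref{prop:aux}}\label{sec:outline}
\noindent\textbf{Step 1: Rounding.} Say that $u_j$ and $v_j$ have level $j$, and that $0$ has level $\infty$. Suppose for the moment that $U$ takes values in $\{0,u_0,u_1,\ldots\}$ and $V$ in $\{0,v_0,v_1,\ldots\}$. By \eqref{identities} and $\rho<\frac14$, the first three events in \eqref{aux} are as follows.
\begin{itemize}
\item The first occurs exactly when some $V_i$ has a smaller level than $U_1$, or all four variables have the same finite level.
\item The second occurs exactly when some $V_i$ has a smaller level than both $U_1$ and $U_2$.
\item The third occurs exactly when $V_1$ has a finite level $j$, all $U_i$ have levels above $j$, and either at most one $U_i$ has level $j+1$, or two do and the other has level at least $j+7$.
\end{itemize}
Whenever one of these events occurs, its left side is at most $\tau$ times its right side, where
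$$\tau=\max\{(2+\rho)/3,\ 2u_1+u_7\}<1.$$
Fix $\eta>0$ with $(1+\eta)\tau<1-\eta$. Then also $(1+\eta)\rho<1-\eta$.

Now let $0\leq U\leq(1+\eta)u_0$ and $0\leq V\leq1$ be arbitrary. Give $U$ level $j$ if $(1+\eta)u_{j+1}<U\leq(1+\eta)u_j$, and in that case put $\bar U=u_j$. Give $V$ level $j$ if $(1-\eta)v_j\leq V<(1-\eta)v_{j-1}$, and in that case put $\bar V=v_j$. Zero is left unchanged. Since $U\leq(1+\eta)\bar U$ and $V\geq(1-\eta)\bar V$, we obtain:
\begin{equation}\label{implies}
\text{if an event in \eqref{aux} occurs for the rounded variables, it occurs for the original ones.}
\end{equation}

Let $F_j$ and $G_j$ be the probabilities that $U$ and $V$ have level at least $j$. Thus $F_0=G_0=1$. Put $p_j=F_j-F_{j+1}$ and $q_j=G_j-G_{j+1}$. The list above and summation by parts give
\begin{equation}\label{rounded}
\cL(\bar U,\bar V)=\kappa u_0^r-\lambda+\sum_{j\geq0}\Big[\phi_j+\gamma\psi_j+(1-\theta^3)\theta^{3j}(\lambda G_{j+1}-\kappa u_0^rF_{j+1})\Big]+\sum_{j=0}^5w_jF_{j+1},
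\end{equation}
where $\phi_j=\phi(F_j,G_j,F_{j+1},G_{j+1})$ and now
\begin{align*}
\phi(F,G,F',G')&=F'(G^3-G'^3)+(F-F')(G-G')^3+F'^2(G^2-G'^2),\\
\psi_j&=q_j\big(F_{j+2}^3+3p_{j+1}F_{j+2}^2+3p_{j+1}^2F_{j+7}\big).
\end{align*}
Both $\phi_j$ and $\psi_j$ are nonnegative and homogeneous of degree four.

\medskip\noindent\textbf{Step 2: Choice of multipliers.} Write $H=3(1-\theta)^3\theta^{-3}$.

\begin{lemma}\label{lem:mult}
One can choose
$$\lambda=3+O(\theta),\qquad(1-\theta^3)\kappa u_0^r=H+O(\theta),\qquad w_j=(H+O(\theta))\theta^{3j}$$
so that the partial derivatives of \eqref{rounded} in $F_i$ and $G_i$, for all $i\geq1$, vanish at the point $F_j=G_j=\theta^j$.
\end{lemma}

We use these multipliers from now on.

\medskip\noindent\textbf{Step 3: The cost of changing the masses.} Define
$$\Delta_j=|F_j-\theta^j|+|G_j-\theta^j|,\qquad\ell=\inf\{j:\Delta_j>\theta^j/2\},\qquad\cE=\sum_{1\leq i\leq\ell}\theta^{2i-2}\Delta_i^2 .$$
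Here $1\leq\ell\leq\infty$ and $\cE<\infty$. Moreover, $\cE=0$ only if $F_j=G_j=\theta^j$ for all $j$.

\begin{lemma}\label{lem:mass}
There is an absolute $c_0>0$ such that $\cL(\bar U,\bar V)-\cL(U^*,V^*)\geq(c_0-o(1))\cE$.
\end{lemma}

\noindent\textbf{Step 4: The gain from moving the atoms.}

\begin{lemma}\label{lem:pos}
We have $\cL(U,V)-\cL(\bar U,\bar V)\geq-o(1)\cE$.
\end{lemma}

The lemmas are proved in Section \ref{sec:proofs}.

\begin{proof}[Proof of Proposition \ref{prop:aux}]
Let $\pi=P(U>(1+\eta)u_0)$, and replace $U$ by $u_0$ on this event. The probability terms in \eqref{aux} increase by at most $6\pi$. The term $\kappa EU^r$ decreases by at least $\kappa u_0^r((1+\eta)^r-1)\pi$, which is at least $6\pi$ for large $r$. We may therefore assume $U\leq(1+\eta)u_0$. Lemmas \ref{lem:mass} and \ref{lem:pos} then give $\cE=0$. So $V$ has each finite level with positive probability.
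\end{proof}

\subsection{Embedding in the Moment Problem}
\begin{proof}[Proof of Theorem \ref{thm:power}]
Fix an even $r$ for which Proposition \ref{prop:aux} holds, and set $k_0=24(r+2)$. Let $n\geq5$.

\medskip\noindent\textbf{The sites.} Consider eleven events, indexed by $e$, of the form
$$\mathcal A_e=\{U_1+\cdots+U_{a_e}-V_1-\cdots-V_{b_e}\geq s_e\},$$
with weights $\omega_e>0$. The first nine are the complements of the events in \eqref{aux}, with the weights they have there. The last two are $\{U_1\geq0\}$ and $\{-V_1\geq-1\}$, each with a weight $M$ that will tend to infinity. Put $n_e=n-1-a_e-b_e\geq0$.

Choose $t\in(4,\frac92)$, $x_0\in(\frac9{10},1)$ and $y_e\in(0,1)$ such that $1,t,x_0,y_1,\ldots,y_{11}$ are linearly independent over $\mathbb Q$ and
$$z_e:=t-a_ex_0-b_e-n_ey_e\in(0,1).$$
This is possible because $0<t-a_ex_0-b_e<n_e+1$. The 24 points $x_0,1,y_e,z_e$ are distinct. We call them sites and denote their set by $Z$.

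Compare the coefficients of $t$, $y_e$, $x_0$ and $1$. This shows that $n$ sites sum to $t$ exactly when, for some $e$, they consist of one copy of $z_e$, $n_e$ copies of $y_e$, $a_e$ copies of $x_0$, and $b_e$ copies of $1$.

\medskip\noindent\textbf{The reference laws.} For small $\epsilon>0$, let $\mu_\epsilon$ be the following mixture. It gives weight $\frac1{14}$ to the law of $x_0+\epsilon U^*$, to the law of $1-\epsilon V^*$, and to each point $y_e$. The remaining $\frac1{14}$ is divided among the points $z_e-\epsilon s_e$ in proportion to $\omega_e\,a_e!\,b_e!\,n_e!$. For small $\epsilon$,
\begin{equation}\label{tail}
P_{\mu_\epsilon}(S_n\geq t)=\sigma_0+\sigma_1\sum_e\omega_eP_{U^*,V^*}(\mathcal A_e),
\end{equation}
where $\sigma_0$ is the total weight of the $n$-tuples of sites with sum above $t$. Neither $\sigma_0$ nor $\sigma_1>0$ depends on $\epsilon$.

Suppose that the theorem fails for this $t$, some $k\geq k_0$ and some $N$. Then for every $M$ and every small $\epsilon$ there is a law $\nu_\epsilon$ on at most $N$ points of $[0,1]$, with the same first $k$ moments as $\mu_\epsilon$, such that
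\begin{equation}\label{better}
P_{\nu_\epsilon}(S_n\geq t)\geq P_{\mu_\epsilon}(S_n\geq t).
\end{equation}

\medskip\noindent\textbf{Magnification.} On $[0,1]$, the polynomial $\prod_{z\in Z}(x-z)^{r+2}$ of degree $k_0$ is comparable to $\dist(x,Z)^{r+2}$. Hence
\begin{equation}\label{tight}
\int\dist(x,Z)^{r+2}\,d\nu_\epsilon=O(\epsilon^{r+2}),
\end{equation}
uniformly in $M$, and the same holds for $\mu_\epsilon$. Partition $[0,1]$ into cells $I_z$ according to the nearest site. For $0\leq i\leq r$, Hermite interpolation gives a polynomial of degree less than $k_0$ that differs from $(x-z)^i\mathbf 1_{I_z}(x)$ by $O(\dist(x,Z)^{r+2})$. It follows that
\begin{equation}\label{local}
\int_{I_z}\Big(\frac{x-z}\epsilon\Big)^i\,d\nu_\epsilon=\int_{I_z}\Big(\frac{x-z}\epsilon\Big)^i\,d\mu_\epsilon+O(\epsilon^2).
\end{equation}
Restrict $\nu_\epsilon$ to $I_z$ and map it by $x\mapsto(x-z)/\epsilon$. By \eqref{tight}, these measures converge weakly along a subsequence as $\epsilon\to0$, together with their moments of order at most $r$. Each limit has at most $N$ support points.

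By \eqref{local} with $i\leq2$, the limits at $y_e$ and $z_e$ are point masses at $0$ and $-s_e$, with the same weights as in $\mu_\epsilon$. The limits at $x_0$ and $1$ are $\frac1{14}$ times the laws of variables $U^M$ and $-V^M$. These satisfy
$$V^M\geq0,\qquad E(U^M)^r=E(U^*)^r,\qquad E(V^M)^r=E(V^*)^r,$$
and their moments of order $r+2$ are bounded uniformly in $M$.

Split $P_{\nu_\epsilon}(S_n\geq t)$ according to the cells containing the $n$ summands. By tightness, the tuples whose sites do not sum to $t$ contribute $\sigma_0$ in the limit. To the other tuples apply the portmanteau theorem for closed sets. With \eqref{tail} and \eqref{better}, this yields
\begin{equation}\label{limit}
\sum_e\omega_eP_{U^M,V^M}(\mathcal A_e)\geq\sum_e\omega_eP_{U^*,V^*}(\mathcal A_e).
\end{equation}

\medskip\noindent\textbf{Conclusion.} The last two events have probability one under $(U^*,V^*)$. So \eqref{limit} gives $P(U^M<0)+P(V^M>1)=O(1/M)$, and \eqref{limit} remains true when both sums are restricted to the first nine events.

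Take a weak subsequential limit $(U,V)$ as $M\to\infty$. Both laws have at most $N$ support points, $U\geq0$, and $0\leq V\leq1$. Their $r$-th moments equal those of $U^*$ and $V^*$. The events $\mathcal A_e$ are closed, so the inequality for the first nine passes to the limit. Hence $\cL(U,V)\leq\cL(U^*,V^*)$, contradicting Proposition \ref{prop:aux}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $R(\xi,\zeta)$ for the remainder. First let $\xi=\mathbf 1$ and $\zeta\in[0,1]^2$. On a small closed ball around $\zeta^0$ the Hessian is uniformly positive definite, and Taylor's formula gives $R(\mathbf 1,\zeta)\geq c|\zeta-\zeta^*|^2$. Outside that ball, $R(\mathbf 1,\zeta)$ has a positive lower bound when $\zeta^*=\zeta^0$, and by uniform continuity also when $\zeta^*$ is near $\zeta^0$. After reducing $c$, the inequality holds on all of $[0,1]^2$.

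In general, let $\tilde\zeta_i=\min(\zeta_i,1)$, so that $|\zeta-\tilde\zeta|\leq2|\xi-\mathbf 1|$. The gradient of $R$ is Lipschitz on bounded sets and vanishes at $(\mathbf 1,\zeta^*)$. Hence
$$R(\xi,\zeta)\geq c|\tilde\zeta-\zeta^*|^2-C|\xi-\mathbf 1|\big(|\xi-\mathbf 1|+|\zeta-\zeta^*|\big).$$
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
All derivatives are taken at $F_j=G_j=\theta^j$. The variable $G_{j+1}$ occurs in $\phi_j,\phi_{j+1},\psi_j,\psi_{j+1}$. By homogeneity, the derivative of $\sum_i(\phi_i+\gamma\psi_i)$ in $G_{j+1}$ is $\theta^{3j}$ times a number independent of $j\geq0$. This number is $-3+O(\theta)$, with the leading term coming from $(F_j-F_{j+1})(G_j-G_{j+1})^3$. This determines $\lambda$.

The variable $F_{j+1}$ occurs in $\phi_j,\phi_{j+1},\psi_j,\psi_{j-1},\psi_{j-6}$, where terms with negative index are absent. We have
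$$\partial_{F'}\phi(1,1,\theta,\theta)=1-\theta^3-(1-\theta)^3+2\theta(1-\theta^2)=O(\theta).$$
So the first four terms contribute $O(\theta)\theta^{3j}$ to the derivative. For $j\geq6$, the last contributes $3\gamma q_{j-6}p_{j-5}^2=H\theta^{3j}$. By homogeneity, one value of $\kappa$ makes the derivative vanish for all $j\geq6$, and $(1-\theta^3)\kappa u_0^r=H+O(\theta)$. For $j\leq5$, choose $w_j$ to make it vanish. This gives $w_j=(H+O(\theta))\theta^{3j}$.
\end{proof}

The remaining proofs share three estimates. First, by the definition of $\ell$,
\begin{equation}\label{good}
F_j,G_j\in[\tfrac12\theta^j,\tfrac32\theta^j]\ \text{ if }j<\ell,\qquad p_j,q_j\geq\tfrac14\theta^j\ \text{ if }j+1<\ell.
\end{equation}
Second, if $\ell<\infty$, then monotonicity of $F,G$ and $\theta^\ell<2\Delta_\ell$ give
\begin{equation}\label{deep}
\Delta_i\leq F_i+G_i+2\theta^i\leq9\Delta_\ell\ \text{ for }i\geq\ell,\qquad\theta^{3\ell}\Delta_\ell\leq2\theta^2\cE.
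\end{equation}
Third, with $D_j=\sum_{i=j}^{j+7}\Delta_i^2$,
\begin{equation}\label{window}
\gamma\sum_{j<\ell}\theta^{2j}D_j\leq C\theta\cE.
\end{equation}
To see this, let $j<\ell$, $j\leq i\leq j+7$ and $i'=\min(i,\ell)$. Then $\Delta_i\leq9\Delta_{i'}$ and $\gamma\theta^{2j}\leq\theta\cdot\theta^{2i'-2}$. Each $i'$ arises from at most 64 pairs $(j,i)$.

\begin{proof}[Proof of Lemma \ref{lem:mass}]
Let $R_j$ and $R_j'$ be the remainders of $\phi_j$ and $\psi_j$ at the point $F_i=G_i=\theta^i$. The series of linear terms converges absolutely and vanishes by Lemma \ref{lem:mult}. Thus
$$\cL(\bar U,\bar V)-\cL(U^*,V^*)=\sum_j(R_j+\gamma R_j').$$
The remainder of $\phi(1,1,x,y)$ at $(x,y)=(0,0)$ is
$$3xy(1-y)+y^2(3-y)+x^2(1-y^2).$$
It is positive on $[0,1]^2\setminus\{0\}$, and its quadratic part $x^2+3xy+3y^2$ is positive definite. Lemma \ref{lem:step} and homogeneity give $R_j\geq\theta^{2j}(c_0\Delta_{j+1}^2-C_0\Delta_j^2)$ for $j<\ell$. Since $\Delta_0=0$,
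$$\sum_{j<\ell}R_j\geq(c_0-C_0\theta^2)\cE.$$
For $j<\ell$, all arguments of $\psi_j$ and their reference values lie in $[0,2\theta^j]$. So $|R_j'|\leq C\theta^{2j}D_j$, and by \eqref{window} these terms cost at most $C\theta\cE$.

For $j\geq\ell$, the functions $\phi_j,\psi_j$ are nonnegative. At the reference point, their values are $O(\theta^{4j})$ and their gradients are $O(\theta^{3j})$. By \eqref{deep}, $R_j+\gamma R_j'\geq-C\theta^{3j}\Delta_\ell$, and the sum over $j\geq\ell$ is at least $-C\theta^2\cE$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Write $x_\pm=\max(\pm x,0)$, and set
$$P_j^\pm=\kappa E[(U^r-u_j^r)_\pm;\ U\text{ has level }j],\qquad Q_j^\pm=\lambda E[(v_j^r-V^r)_\pm;\ V\text{ has level }j].$$
The quantities $P_j^+,Q_j^+$ increase $\cL$ relative to the rounded variables, while $P_j^-,Q_j^-$ decrease it. Note that $Q_0^-=0$, because $V\leq1$.

We next record tuples for which an event in \eqref{aux} occurs before rounding but not after. Quantities conditioned on null events are set to zero.
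\begin{itemize}
\item Let $\alpha_j$ be the probability of $U_1<V_1+V_2+V_3$, given that $U_1,V_1,V_2$ have level $j$ and $V_3$ has level $j+1$. Put $W_j=3p_jq_j^2q_{j+1}\alpha_j$.
\item For $j\geq6$, let $\beta_j$ be the probability of $U_1+U_2+U_3<V_1$, given that $U_1,U_2$ have level $j-5$, $U_3$ has level $j$, and $V_1$ has level $j-6$. Put $H_j=3\gamma p_{j-5}^2q_{j-6}$.
\item For $j\leq5$, let $\beta_j$ be the probability of $U<u_j$ given level $j$. Put $H_j=w_j$.
\end{itemize}
After rounding, the two sides of each of these inequalities are equal, by \eqref{identities}. Together with \eqref{implies}, this gives
\begin{equation}\label{budget}
\cL(U,V)-\cL(\bar U,\bar V)\geq\sum_j\big(W_j+H_jp_j\beta_j+P_j^++Q_j^+-P_j^--Q_j^-\big).
\end{equation}
All these series converge. Let $\delta_j^U$ and $\delta_j^V$ be the conditional means of $(U/u_j-1)_+$ and $(1-V/v_j)_+$ at level $j$. We have $|x^r-1|\geq|x-1|$ for $x\geq0$, and $\kappa u_j^r,\lambda v_j^r\geq\theta^{3j}$. Therefore
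\begin{equation}\label{drift}
\delta_j^U\leq4\theta^{-4j}P_j^+\ \text{ if }p_j\geq\tfrac14\theta^j,\qquad\delta_j^V\leq4\theta^{-4j}Q_j^+\ \text{ if }q_j\geq\tfrac14\theta^j .
\end{equation}

\medskip\noindent\underline{The terms $Q_j^-$}. Suppose that $j<\ell$ and $p_j,q_j\geq\theta^j/4$. Condition on the levels that define $\alpha_j$. Since $V_3<(1-\eta)v_j$,
$$(V_3^r-v_{j+1}^r)_+\leq r(1-\eta)^{r-1}\theta^{3j}\,\frac{(V_3-v_{j+1})_+}{v_j}.$$
By the first identity in \eqref{identities} and $u_j\leq3v_j$,
$$\frac{(V_3-v_{j+1})_+}{v_j}\leq\mathbf 1\{U_1<V_1+V_2+V_3\}+3\Big(\frac{U_1}{u_j}-1\Big)_++\sum_{i=1}^2\Big(1-\frac{V_i}{v_j}\Big)_+ .$$
Take expectations, and use $r(1-\eta)^{r-1}=o(1)$, $q_{j+1}\leq2\theta^j$ and \eqref{drift}. We obtain
\begin{equation}\label{Q}
Q_{j+1}^-\leq o(1)\,\theta^{3j}q_{j+1}(\alpha_j+3\delta_j^U+2\delta_j^V)\leq o(1)(W_j+P_j^++Q_j^+).
\end{equation}
By \eqref{good}, this covers all $j<\ell$, except possibly $j=\ell-1$ with $\min(p_j,q_j)<\theta^j/4$. In that case $\max(F_\ell,G_\ell)>\theta^j/4$. So $\Delta_\ell\geq\theta^j/8$ and $\cE\geq\theta^{4j}/64$, whence
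$$Q_\ell^-\leq2\lambda(1-\eta)^r\theta^{4j}=o(1)\cE.$$
Finally, $\sum_{i>\ell}Q_i^-\leq\lambda\theta^{3\ell}G_\ell\leq C\theta^2\cE$ by \eqref{deep}.

\medskip\noindent\underline{The terms $P_j^-$}. If $U$ has level $j$, then $U>(1+\eta)u_{j+1}$. By Lemma \ref{lem:mult}, $\kappa u_0^r\theta^3\to3$. Hence, for large $r$,
\begin{equation}\label{saving}
\kappa(u_j^r-U^r)\leq\kappa u_0^r\theta^{3j}\Big[1-\theta^3-\theta^3\big((1+\eta)^r-1\big)\Big]\leq(H-1)\theta^{3j}.
\end{equation}
For $j\leq5$ we have $w_j\geq(H-1)\theta^{3j}$, and so $P_j^-\leq H_jp_j\beta_j$.

Let $6\leq j<\ell+4$, and condition on the levels that define $\beta_j$. If $U_1+U_2+U_3<V_1$, apply \eqref{saving} to $U_3$. Otherwise, the second identity in \eqref{identities} gives
$$u_j-U_3\leq(U_1-u_{j-5})_++(U_2-u_{j-5})_++(v_{j-6}-V_1)_+,$$
and we use $\kappa(u_j^r-U_3^r)_+\leq r\kappa u_j^{r-1}(u_j-U_3)_+$. Taking expectations,
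$$P_j^-\leq(H-1)\theta^{3j}p_j\beta_j+Cr\theta^{3j-3}p_j(\delta_{j-5}^U+\delta_{j-6}^V).$$
As $j-4<\ell$, we have $p_j\leq F_{j-4}\leq2\theta^{j-4}$, and \eqref{drift} applies at the levels $j-5$ and $j-6$. Thus
\begin{equation}\label{P}
P_j^-\leq H_jp_j\beta_j+\big[(H-1)\theta^{3j}-H_j\big]_+p_j+Cr\theta^{13}(P_{j-5}^++Q_{j-6}^+).
\end{equation}

It remains to bound the middle term. The value of $H_j$ at $F_i=G_i=\theta^i$ is $H\theta^{3j}$. So, by \eqref{good},
$$|H_j-H\theta^{3j}|\leq C\gamma\theta^{2(j-6)}D_{j-6}^{1/2}=C\theta^{2j+1}D_{j-6}^{1/2}.$$
If the middle term is nonzero, the left side exceeds $\theta^{3j}$. For large $r$ this forces $\theta^j\leq D_{j-6}^{1/2}$, and then $p_j\leq\theta^j+\Delta_j\leq2D_{j-6}^{1/2}$. The middle term is therefore at most $C\gamma\theta^{2(j-6)}D_{j-6}$. By \eqref{window}, its sum over $j$ is at most $C\theta\cE$.

The remaining levels satisfy $\sum_{j\geq\ell+4}P_j^-\leq\kappa u_{\ell+4}^rF_\ell\leq C\theta^2\cE$, by \eqref{deep}.

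\medskip\noindent\underline{Summation}. In \eqref{Q} and \eqref{P}, each of $W_i,P_i^+,Q_i^+$ appears at most twice, always with a factor $o(1)$. Each $H_jp_j\beta_j$ is used at most once, with factor one. All the other errors sum to $o(1)\cE$. Substituting in \eqref{budget} proves the lemma.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BF} P.~C. Bellec and T.~Fritz. Optimizing over iid distributions and the Beat the Average game. arXiv preprint, 2024.
\bibitem{CSW} C.~Chi, S.~Sun, and Y.~Wang. A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables. arXiv:2610.16203, 2026.
\bibitem{F} A.~T. Fuller. Relay control systems optimized for various performance criteria. In \emph{Proceedings of the First IFAC Congress}, Moscow, 1960.
\bibitem{H} W.~Hoeffding. The extrema of the expected value of a function of independent random variables. \emph{Ann. Math. Statist.}, 26:268--275, 1955.
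\bibitem{HS} W.~Hoeffding and S.~S. Shrikhande. Bounds for the distribution function of a sum of independent, identically distributed random variables. \emph{Ann. Math. Statist.}, 26:439--449, 1955.
\bibitem{L} H.~Lam. Robust sensitivity analysis for stochastic systems. \emph{Math. Oper. Res.}, 41:1248--1275, 2016.
\bibitem{LMS} T.~\L uczak, K.~Mieczkowska, and M.~\v Sileikis. On maximal tail probability of sums of nonnegative, independent and identically distributed random variables. \emph{Statist. Probab. Lett.}, 129:12--16, 2017.
\bibitem{M} L.~E. Meester. Extremal distributions for tail probabilities of sums of iid random variables on $[0,1]$. arXiv:0808.1669, 2008.
\end{thebibliography}

\end{document}
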